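# Deterministic, asymptotically optimal strategies for random-turn Hamiltonicity, matching and connectivity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Krivelevich and Kronenberg gave Maker a randomized polynomial-time strategy for the $p$-random-turn Hamiltonicity game on $K_n$ when $p\ge C\ln n/n$. We give a deterministic polynomial-time strategy that wins in $n+o(n)$ of Maker's moves. For every $p\le 1/2$, including the critical window, its failure probability is within a factor $1+o(1)$ of the losing probability under optimal play. We also give a matching deterministic strategy for Breaker, and prove the analogous results for $k$-connectivity and perfect matchings.

## 1. Introduction

In a $p$-random-turn game on $K_n$, an independent coin is tossed before each turn. With probability $p$ Maker claims a free edge, and with probability $q=1-p$ Breaker does. Maker wins if her graph achieves a prescribed goal. We consider three goals and attach two constants $k,d$ to each.

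| Goal | $k$ | $d$ |
|---|---|---|
| Hamilton cycle | $2$ | $2$ |
| perfect matching ($n$ even) | $1$ | $1$ |
| spanning $k$-vertex-connected graph ($k\ge1$ fixed) | $k$ | $\max\{k,2\}$ |

Every winning graph has minimum degree at least $k$ and at least $dn/2-1$ edges.

### Previous results

Peres, Schramm, Sheffield and Wilson [8] showed that under optimal play Maker wins with the probability that $G(n,p)$ achieves the goal. Ferber, Krivelevich and Kronenberg [5] asked for efficient strategies. For Hamiltonicity they gave Maker a randomized polynomial-time strategy that wins with high probability when $p\ge C\ln n/n$. Their proof takes $C=160$, and its first stage alone uses $16n$ moves. They proved a similar result for $k$-connectivity, and gave Breaker an efficient strategy for $p\le(1-\varepsilon)\ln n/n$.

For Hex, [8] also observes that random sampling gives a strategy with small additive error. That idea applies to any efficiently computable payoff, such as $k$-connectivity or the success of the Bollobás–Fenner–Frieze Hamilton cycle algorithm [3]. We therefore regard randomized strategies with additive error $o(1)$ as essentially known. This argument gives no deterministic algorithm, no nontrivial bound on the length of the game, and no relative error bound when the losing probability is superpolynomially small.

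Three results in neighbouring models are relevant.

- In the alternating $(1:b)$ game, Brüstle et al. [4], building on Krivelevich [7], showed by a randomized strategy that Maker can build a Hamilton cycle in $n+O(n/\sqrt{\ln n})$ moves when $b\le n/\ln n-Cn/(\ln n)^{3/2}$. Under $p=1/b$, this range lies above the critical window.
- Without an adversary, Ferber, Krivelevich, Sudakov and Vieira [6] gave a randomized edge-query algorithm that finds a Hamilton cycle in $G(n,p)$ with high probability after $n+o(n)$ positive answers, provided $np-\ln n-\ln\ln n\to\infty$.
- Alon and Krivelevich [1] showed that $G(n,p)$ is non-Hamiltonian with probability $(1+o(1))\Pr(\delta(G(n,p))<2)$.

### New results

Put
$$\phi=\Pr(\mathrm{Bin}(n-1,p)<k),\qquad \lambda=n\phi,\qquad \pi=1-(1-\phi)^n .$$
Throughout, $n$ is large, implied constants depend only on $k$, and all estimates are uniform in $p$. For running times we take $p$ rational, and "polynomial" refers to $n$ and the bit length of $p$.

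**Theorem 1.** *Fix one of the three goals and let $0<p\le1/2$.*

*(a) Maker has a deterministic polynomial-time strategy that, against every Breaker, builds and outputs a winning graph within*
$$\frac{dn}{2}+O\Big(\frac{n}{\ln\ln n}\Big)$$
*of her own moves, except with probability at most $\big(1+O((\ln n)^{-1/4})\big)\pi$. The same strategy has the same guarantee if Maker's true turn probability is any $p'\ge p$.*

*(b) Breaker has a deterministic polynomial-time strategy that, against every Maker, keeps Maker's minimum degree below $k$ for the whole game with probability at least $\big(1-O(n^{-1/3})\big)\pi$.*

Thus Maker's losing probability under optimal play is $(1+o(1))\pi$, and her strategy is asymptotically optimal in failure probability and in speed simultaneously. For $p>1/2$ we do not claim a relative error bound. There, the strategy for $p=1/2$ is equally fast and fails with probability $O(n^k2^{-n})$.

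Evaluating $\pi$ gives the following sharp form of the Hamiltonicity, $k$-connectivity and vertex-isolation theorems of [5].

**Corollary 2.** *Let $p=(\ln n+(k-1)\ln\ln n+c_n)/n$ with $c_n\to c\in[-\infty,\infty]$, and let $\rho=\exp(-e^{-c}/(k-1)!)$. There are deterministic polynomial-time strategies with which Maker wins within $(d/2+o(1))n$ moves with probability at least $\rho-o(1)$, and Breaker wins with probability at least $1-\rho-o(1)$.*

If Breaker always claims the edge that Maker would have claimed, the game becomes a sequence of edge queries to $G(n,p)$. So Theorem 1 contains a deterministic version of the theorem of [6], and it recovers the theorem of [1] for $p\le1/2$.

### Method

Maker builds an almost $d$-regular graph and a small expanding core, and gives private neighbours to the vertices that Breaker attacks. This architecture follows [4]. In the critical window, however, some vertices may end with only $k$ edges, and Maker must defend her minimum degree almost perfectly from the first move.

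We handle this with a potential in the spirit of Erdős and Selfridge [10]. It controls the minimum degree and keeps poorly supplied vertices far apart, while leaving Maker enough freedom to waste only $o(n)$ moves. Random choices are replaced by an online version of the barrier method of Batson, Spielman and Srivastava [2]. The cycle is closed by Pósa rotations [9]. All the versions we need are proved below.

By conditioning on the opponent's private randomness, we may assume that the opponent is deterministic.

## 2. The degree potential and Breaker's strategy

Let $G$ be Maker's current graph. Let $m_v$ be the degree of $v$ in $G$, and $f_v$ the number of free edges at $v$. Define
$$s_v=\Pr(m_v+\mathrm{Bin}(f_v,p)\ge k),\qquad a_v=\Pr(m_v+\mathrm{Bin}(f_v-1,p)=k-1),$$
the latter when $f_v\ge1$. For a function $\Psi$ of the state and a free edge $e$, write $\Psi^{+e}$ and $\Psi^{-e}$ for its values after Maker, respectively Breaker, claims $e$. If $v\in e$, then
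$$s_v^{+e}=s_v+qa_v,\qquad s_v^{-e}=s_v-pa_v .$$

For a vertex set $Y$, let $\Pi_Y=\prod_{v\in Y}s_v$. The identity
$$p(s_u+qa_u)(s_v+qa_v)+q(s_u-pa_u)(s_v-pa_v)=s_us_v+pq\,a_ua_v$$
gives, for every free edge $e=uv$,
$$\Pi_Y\le p\,\Pi_Y^{+e}+q\,\Pi_Y^{-e}\le \Pi_Y+pq\,a_ua_v\mathbf 1[u,v\in Y].\tag{1}$$
We also record that
$$\pi\ge1-e^{-\lambda}\ge\lambda/(1+\lambda).\tag{2}$$

**Proof of Theorem 1(b).** Breaker fixes a set $Y$ of $y$ vertices and uses
$$\Psi=\Pi_Y+pq\sum_{uv\subseteq Y,\ uv\text{ free}}a_ua_v .$$
When a free edge $e$ is claimed, its own term, if present, disappears from the sum. In any other term at most one factor changes, and that factor satisfies $pa_v^{+e}+qa_v^{-e}=a_v$. So (1) gives $p\Psi^{+e}+q\Psi^{-e}\le\Psi$.

Breaker claims an edge $e$ minimizing $\Psi^{-e}$. If Maker would claim $e'$, the expected next value is
$$p\Psi^{+e'}+q\Psi^{-e}\le p\Psi^{+e'}+q\Psi^{-e'}\le\Psi .$$
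Hence $\Psi$ is a nonnegative supermartingale. Its final value is $1$ if Maker achieves minimum degree at least $k$. Initially $qa_v\le1-s_v=\phi$, so that event has probability at most
$$(1-\phi)^y+p(y\phi)^2.\tag{3}$$

By Chernoff's bound, $p>n^{-1/2}$ implies $\lambda\le1/n$. If $\lambda\le\ln n$, take $y=n$. By (2), $p\lambda^2\le p\lambda(1+\lambda)\pi=O(n^{-1/3})\pi$, so (3) is $1-\pi+O(n^{-1/3})\pi$.

If $\lambda>\ln n$, then $p\le n^{-1/2}$. Take $y=\lceil(\ln n)/\phi\rceil\le n$. Then (3) is at most $1/n+n^{-1/2}(1+\ln n)^2=O(n^{-1/3})$. ∎

## 3. A deterministic online expander

Let $D=500(d+2)$, and let $R_0$ be a set of size $r$. Consider at most $(2d+3)r$ consecutive *rounds*. Each round has at most $D$ steps and may be aborted at any time. In each step an adversary offers a set $X\subseteq R_0$ with $|X|\ge r/2$, and a *selector* picks one element of $X$.

**Lemma 3.** *There is a deterministic polynomial-time selector with the following property. If $S$ is a nonempty set of rounds, and $Y\subseteq R_0$ receives at least $D/4$ picks from each round in $S$, then*
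$$|Y|>\min\{3|S|,\ r/100\}.$$

**Proof.** The selector maintains a positive definite $r\times r$ matrix $M$ with $\operatorname{tr}M^{-1}\le r/(4D)$, starting from $M=4DI$. Put $\eta=4D/r$. At the start of a round, set
$$B=(M+\eta I)^{-1},\qquad Q=B+\frac{B^2}{\eta\operatorname{tr}B^2},\qquad b=0\in\mathbb R^{R_0}.$$
Then $Q$ is positive definite and $\operatorname{tr}Q\le r/(2D)$.

When offered $X$, the selector replaces $b$ by $b+\mathbf 1_x-\mathbf 1_X/|X|$, picking the $x\in X$ that minimizes the new value of $b^{\mathsf T}Qb$. The increment has mean zero over $x\in X$. The average increase of $b^{\mathsf T}Qb$ is therefore at most $\operatorname{tr}Q/|X|\le1/D$. So $b^{\mathsf T}Qb\le1$ at the end of the round.

Now replace $M$ by $M+\eta I-bb^{\mathsf T}$. This matrix is positive definite because $b^{\mathsf T}Bb<1$. By the Sherman–Morrison formula, its inverse has trace
$$\operatorname{tr}B+\frac{b^{\mathsf T}B^2b}{1-b^{\mathsf T}Bb}\le\operatorname{tr}B+\eta\operatorname{tr}B^2\le\operatorname{tr}M^{-1}.$$
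The last step applies $(x+\eta)^{-1}+\eta(x+\eta)^{-2}\le x^{-1}$ to the eigenvalues of $M$. So the invariant is preserved. The entries of $M$ have denominators dividing $(r!)^2$, so exact arithmetic takes polynomial time.

Let $b_i$ be the final vector of round $i$. Positivity of $M$ gives $\sum_i b_ib_i^{\mathsf T}\preceq8(d+2)DI$. By Cauchy–Schwarz,
$$\frac D4|S|\le\sum_{i\in S}b_i^{\mathsf T}\mathbf 1_Y+\frac{2D|S||Y|}{r}\le\sqrt{8(d+2)D|S||Y|}+\frac{2D|S||Y|}{r}.$$
If $|Y|\le\min\{3|S|,r/100\}$, the right side is at most $(\sqrt{24/500}+1/50)D|S|<D|S|/4$, a contradiction. ∎

## 4. Maker's potential

If $\lambda>(\ln n)^{1/12}$, then Theorem 1(a) is trivial by (2). So assume $\lambda\le(\ln n)^{1/12}$. Since $\lambda\ge nq^n$, this forces $np\ge\frac12\ln n$. Set
$$L=\lfloor\ln\ln n\rfloor,\quad T=\Big\lceil\frac{16dn}{p}\Big\rceil,\quad h=\frac{L}{4p},\quad H=\frac{2T}{h},$$
$$r=\lceil200kH\rceil,\quad n_0=\lceil0.9n\rceil,\quad \tau=\frac{\phi}{\lceil(\ln n)^{1/3}\rceil}.$$
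Then
$$H,r=\Theta(n/L),\qquad h+1/p=o(n/L),\qquad T=o(r^2).\tag{4}$$
Maker gives up if she has not won after $T$ turns. So at most $T$ edges have been claimed in every position considered below.

### 4.1 Bookkeeping

Fix a set $R_0$ of $r$ vertices. A vertex is *heavy* if its degree in Breaker's graph is at least $h$. There are at most $H$ heavy vertices.

Heavy vertices will acquire *children*. Let $U$ consist of $R_0$, all heavy vertices and all children. Each vertex $v$ has three counters, initially zero: its number of children $c_v$, its number of trials $j_v$, and its number of charges $t_v$. A heavy vertex $v$ is

- *fed* if $c_v=k+3$;
- *starved* if $c_v<k+3$ and $j_v=n_0$;
- *hungry* otherwise.

A free edge $vu$ is a *trial for $v$* if $v$ is hungry and $u\notin U$. An edge is a trial for at most one of its ends. When either player claims a trial $vu$ for $v$, the counter $j_v$ increases by one. If Maker claims it, then $u$ also becomes a child of $v$.

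The set $U$ only grows, and $|U|\le r+(k+4)H$. Children lie outside $R_0$ and have exactly one parent. If a child ever becomes heavy, it does so later than its parent.

Some of Maker's moves will *charge* one end $v$ of the claimed edge, which increases $t_v$ by one. The notation $\Psi^{+e}$ always refers to a move without a charge. The strategy will ensure that
$$t_v\le t^*:=2D+d+2k+4\quad\text{for all }v.\tag{5}$$

### 4.2 The potential

Let
$$\psi_v=\Pr\big(c_v+\mathrm{Bin}(n_0-j_v,p)<k+3\big).$$
Let $\xi_e$ be $1$, $p$ or $0$ according as $e$ is Maker's, free or Breaker's. For a path $P$ in $K_n$ with between one and four edges, and with ends $x,y$, put
$$w(P)=\psi_x\psi_y\prod_{e\in E(P)}\xi_e\prod_{v\in V(P)}5^{-t_v}.$$
Define
$$\Gamma=\sum_Pw(P),\qquad \Pi=\prod_vs_v,\qquad \kappa=5^{5t^*},\qquad \Phi=1-\Pi+\kappa\Gamma .$$
The potential $\Phi$ is nonnegative and computable in polynomial time.

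**Lemma 4.**

1. *For every free edge $e$, we have $p\Phi^{+e}+q\Phi^{-e}\le\Phi$.*
2. *Initially $\Phi\le\pi+O(n^{-1/3}\lambda)$.*
3. *If $\Phi<1$ and (5) holds, then distinct starved vertices have distance at least $5$ in $G$.*

**Proof.** For part 1, by (1) it suffices to treat each $w(P)$. Since $e$ is a trial for at most one vertex, the product $\theta=\psi_x\psi_y$ satisfies $p\theta^{+e}+q\theta^{-e}=\theta$ and $\theta^{+e}\le\theta$. If $e\notin E(P)$, the first relation suffices. If $e\in E(P)$, then $w(P)^{-e}=0$ and $w(P)^{+e}\le w(P)/p$.

For part 2, initially $1-\Pi=\pi$ and $\psi_v=O((np)^{k+2}q^{0.9n})$. Hence $\Gamma=O(n(np)^{2k+8}q^{1.8n})$. Using $\lambda\ge nq^n$ and $np\ge\frac12\ln n$, we get
$$\Gamma/\lambda=O\big((np)^{2k+8}e^{-0.8np}\big)=O(n^{-1/3}).$$

For part 3, starved vertices have $\psi_v=1$. A path in $G$ of length at most four between two of them would have weight at least $1/\kappa$, giving $\Phi\ge1$. ∎

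Call a free edge at $v$ *safe at $v$* if claiming it for Maker and charging $v$ does not increase $\Gamma$. Such a move does not increase $\Phi$, because Maker's moves never decrease $\Pi$.

**Lemma 5.**

1. *Fewer than $1/(2p)$ free edges at $v$ are unsafe at $v$.*
2. *If $\Phi<1$ and $m_v<k$, then Maker can claim some free edge at $v$ and charge $v$ without increasing $\Phi$.*

**Proof.** Let $\Gamma_v$ and $\Gamma_e$ be the total weights of the paths containing $v$ and $e$, respectively. Then $\sum_{e\ni v}\Gamma_e\le2\Gamma_v$. Maker's moves never increase any $\psi_x$. So claiming $e\ni v$ and charging $v$ increases $\Gamma$ by at most
$$\tfrac15(\Gamma_v+\Gamma_e/p)-\Gamma_v.\tag{6}$$
An unsafe edge therefore has $\Gamma_e>4p\Gamma_v$, which proves part 1.

For part 2, $\Phi<1$ means $\kappa\Gamma<\Pi$. In particular $s_v>0$, so $f:=f_v\ge i:=k-m_v\ge1$. If some edge is safe at $v$, we are done. Otherwise $pf<1/2$ by part 1, and so $q^f\ge1/2$. Since $s_v\le\binom fip^i$,
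$$pf\cdot qa_v=i\binom fip^iq^{f-i+1}\ge q^fs_v\ge s_v/2 .$$
Claiming any free edge at $v$ thus increases $\Pi$ by at least $\Pi/(2pf)$. Choose one with $\Gamma_e\le2\Gamma/f$. By (6), $\kappa\Gamma$ increases by at most $2\kappa\Gamma/(5pf)<\Pi/(2pf)$. ∎

**Lemma 6.** *If $v$ is not heavy and $m_v\ge1$, then $a_v\le\tau/2$.*

**Proof.** If $m_v\ge k$, then $a_v=0$. Otherwise let $i=k-1-m_v\le k-2$, and let $\beta<h$ be Breaker's degree at $v$. Then
$$a_v=\binom{f_v-1}{i}p^iq^{n-1-k-\beta}\le(np)^{k-2}q^{n-1-k-h}.$$
Also $\phi\ge\binom{n-1}{k-1}p^{k-1}q^{n-k}$ and $q^{-h}\le e^{2ph}\le\sqrt{\ln n}$. Hence $a_v/\phi=O(\sqrt{\ln n}/(np))=O((\ln n)^{-1/2})$. ∎

## 5. The main phase

During the main phase, Maker gives up as soon as $\Phi\ge1$. A position is an *emergency* if $\Phi^{+e}<\Phi-\tau$ for some free edge $e$, and is *calm* otherwise. In an emergency Maker follows §5.1. In a calm position she resumes the program of §5.2. The main phase ends when that program finishes.

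Maker also maintains a spanning subgraph $F\subseteq G$, initially without edges. It will always have maximum degree at most $d$ and no cycle of length at most $g:=\lfloor\sqrt{\ln n}\rfloor$.

### 5.1 Emergencies

Let $e=uv$ minimize $\Phi^{+e}$. Below, "isolated" refers to $G$.

**(E1)** If $e$ is a trial, or has a heavy end whose degree in $G$ is below $k$, Maker claims $e$.

Suppose (E1) does not apply. Then $\Gamma^{+e}\ge\Gamma$, so
$$\tau<\Pi^{+e}-\Pi\le a_u+a_v .$$
A non-isolated end $x$ of $e$ has $a_x\le\tau/2$. Indeed, either it is heavy and $m_x\ge k$, or Lemma 6 applies. So one end, say $u$, is isolated. This vertex is not heavy, since (E1) does not apply. Maker uses the first applicable rule below.

**(E2)** If $v$ is isolated, she claims $e$ and adds it to $F$.

**(E3)** If there is an isolated $v'$ with $uv'$ free and safe at $u$, she claims $uv'$, charges $u$, and adds $uv'$ to $F$.

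**(E4)** Otherwise she claims $e$.

Let $\Phi^{\rm M}$ denote the potential after Maker's move. In every emergency,
$$\Phi^{\rm M}\le\Phi\qquad\text{and}\qquad\Phi^{\rm M}\le\min_{e'}\Phi^{+e'}+\tau.\tag{7}$$
This needs proof only for (E3). There the new value of $\Gamma$ is at most $\Gamma\le\Gamma^{+e}$. The new value of $\Pi$ is at least $(s_u+qa_u)\prod_{x\ne u}s_x\ge\Pi^{+e}-a_v$. Thus $\Phi^{\rm M}\le\Phi^{+e}+\tau/2<\Phi$.

Rule (E1) is used at most $(k+3)H+kH$ times. When (E4) is used, every edge from $u$ to another isolated vertex is Breaker's or unsafe. There are then at most $1+h+1/(2p)$ isolated vertices, and the move reduces their number. So (E4) is used $o(n/L)$ times.

### 5.2 The program

Call an edge at $v$ *available at $v$* if it is Maker's, or is free and safe at $v$. To *take* it at $v$ means the following. If it is free, Maker claims it and charges $v$, which uses her turn. If it is already hers, she continues the program without moving. When $v$ is not heavy, at most $h+1/(2p)=o(n/L)$ edges at $v$ are unavailable.

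The program may be interrupted by Breaker's moves and by emergencies. Each choice is made in the current position.

A *round at $v$* has a target set contained in $R_0$, of size at least $0.99r$, and consists of $D$ steps. If $v$ is heavy at the start of a step, the round is aborted. Otherwise Maker offers the selector of Lemma 3 all target vertices $x\ne v$, not yet picked in this round, for which $vx$ is available at $v$. There are at least $r/2$ of these. She then takes at $v$ the edge to the picked vertex. One selector is used throughout, and only one round is in progress at a time.

**Stage A: the core.** Run a round with target $R_0$ at each vertex of $R_0$. Let $S_0$ be the set of vertices whose rounds were aborted, so that $|S_0|\le H\le r/200$. Discard $S_0$. Then repeatedly discard any vertex with more than $D/2$ discarded picks.

If $S_0$ is empty, nothing is discarded. Otherwise fewer than $|S_0|$ further vertices are discarded. If not, the first $|S_0|$ of them would form a set $S$ violating Lemma 3 with $Y=S\cup S_0$.

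The remaining set $R$ thus has $|R|\ge0.99r$. Declare each $v\in R$ *anchored*, and let $A(v)$ be the set of its picks in $R$. Then $|A(v)|\ge D/2$.

**Stage B: an almost regular graph.** Let $J=\{v:\deg_Fv<d\}$. While $|J|>2H$, choose a non-heavy $u\in J$. Choose $v\in J$ at $F$-distance at least $g$ from $u$, with $uv$ available at $u$. Take $uv$ at $u$ and add it to $F$. Such a $v$ exists, because at most $(d+1)^g+o(n/L)=o(H)$ vertices are excluded.

Let $F_0$ and $J_0$ be the values of $F$ and $J$ when this stage ends. If $d=1$, put $N=\emptyset$. If $d\ge2$, put $\ell=\lfloor L/(5d)\rfloor$ and greedily choose a maximal set $N$ of vertices at $F_0$-distance greater than $2\ell$ from each other and from $J_0$.

The balls of radius $\ell$ around the vertices of $N$ are disjoint. Each has more than $\ell$ vertices, because its vertices have $F_0$-degree $d\ge2$ and $F_0$ has no short cycles. Hence $|N|\le n/\ell\le H$.

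**Lemma 7.** *If $d\ge2$ and $X$ is a set of fewer than $d$ vertices, then every component of $F_0-X$ meets $J_0\cup N$.*

**Proof.** Suppose a component $C$ does not. Every vertex of $C$ has an $F_0$-path of length at most $2\ell$ to $J_0\cup N$, and this path must meet $X$. Thus
$$|C\cup X|\le|X|d^{2\ell+1}=O((\ln n)^{2/5})<g .$$
So the edges of $F_0$ meeting $C$ form a tree. All vertices of $C$ have degree $d$ in this tree, so it has at least $d$ leaves. They all lie in $X$, a contradiction. ∎

**Stage C: settling the exceptional vertices.** For a starved vertex $z$, let $\Lambda(z)$ consist of the first $k$ neighbours it acquired in $G$, or all its neighbours if it has fewer. Define the growing sets
$$W_0=U\cup J_0\cup N\cup\bigcup_{z\text{ starved}}\Lambda(z),$$
$$W=W_0\cup\{v:\ v\text{ has an $F_0$-neighbour in }W_0\}.$$
At all times $|W_0|\le r+(2k+7)H\le2r$, and so $|W|\le2(d+1)r$.

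A vertex $v$ is *settled* if it is anchored, or fed, or starved with $m_v\ge k$. A settled vertex stays settled. While $W$ contains an unsettled vertex $v$, Maker treats $v$ as follows until it is settled.

1. If $v$ is not heavy, she runs a round at $v$ with target $R$. If the round is completed, $v$ becomes *anchored*, and $A(v)$ is its set of $D$ picks.
2. While $v$ is hungry, she claims a trial for $v$ that is safe at $v$, and charges $v$.
3. While $v$ is starved and $m_v<k$, she makes the move given by Lemma 5(2).

The program finishes when all of $W$ is settled.

### 5.3 Counting moves and checking feasibility

There are at most $r+|W|\le(2d+3)r$ rounds, as Lemma 3 requires. A vertex is charged at most once by (E3), $D$ times in Stage A, $d$ times in Stage B, and $D+(k+3)+k$ times in Stage C. This proves (5).

At most $dn/2$ moves add an edge to $F$. All other moves come from (E1), (E4), Stage A or Stage C, and there are $O(n/L)$ of them. These bounds hold at every moment up to which the strategy has been followed. In particular, $m_v\le d+O(n/L)=o(n)$ for every $v$.

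It remains to check that step 2 of Stage C is possible. Let $v$ be hungry and $u\notin U$. If $vu$ is not free, then it is Maker's, or it is one of Breaker's first $\lceil h\rceil$ edges at $v$, or it was a trial for $v$ when claimed. Here we use that $U$ only grows and that $v$ has been hungry since it became heavy. So the number of free trials for $v$ is at least
$$n-|U|-m_v-\lceil h\rceil-n_0=(0.1-o(1))n .$$
By Lemma 5(1), one of them is safe.

Thus the main phase can be followed until it finishes or Maker gives up, and it uses at most $dn/2+O(n/L)$ moves.

No move of the program increases $\Phi$. Hence **(7) also holds in calm positions**. If the program finishes during a turn without making a move, we set $\Phi^{\rm M}=\Phi$, and Maker uses that turn to begin the endgame.

## 6. The endgame

**Proposition 8.** *Once the program has finished, Maker wins with $O(r)$ further moves, computed deterministically in polynomial time, provided these moves occur within the first $T$ turns.*

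Freeze all the bookkeeping at the moment the program finishes. At that moment $\Phi<1$, so Lemma 4(3) applies. The sets $\{z\}\cup\Lambda(z)$, for starved $z$, are disjoint and have size $k+1$. No vertex has neighbours in two of them, and no vertex has two starved neighbours.

Let $Z$ be the union of these sets. Every vertex has at most $k+1$ neighbours in $Z$. Therefore:

- every fed vertex has at least two children outside $Z$;
- for every anchored $v$, the set $A'(v)=A(v)\setminus Z$ has at least $D/4$ elements, all in $R'=R\setminus Z$.

For a nonempty set $S$ of anchored vertices, put $A'(S)=\bigcup_{v\in S}A'(v)$. Lemma 3 gives
$$|A'(S)|>\min\{3|S|,\ r/100\}.\tag{8}$$

### 6.1 Joining paths into a cycle

**Lemma 9.** *Suppose we are given vertex-disjoint paths in $G$, called pieces, all of whose ends are anchored. Suppose each vertex of $R'$ is a one-vertex piece. Then Maker can build, in $O(r)$ moves, a cycle whose vertex set is the union of the pieces.*

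**Proof.** There are at most $|W|=O(r)$ pieces. Call a path in Maker's graph *good* if it is a concatenation of whole pieces. Start with a single piece. Given a good path $P$, we show that within two moves Maker either finishes or obtains a good path with more pieces.

Let $P$ have ends $u$ and $x_0$. We grow a set $S$, storing for each $x\in S$ a good $u$–$x$ path $P_x$ on $V(P)$. Initially $S=\{x_0\}$ and $P_{x_0}=P$. For each $x\in S$ and each $y\in A'(x)$, do the following.

- If $y\notin V(P)$, append $y$ to $P_x$. This gives a good path with more pieces, and we stop.
- Otherwise let $y^+$ be the successor of $y$ on $P_x$, directed from $u$ to $x$. If $y^+\notin S$, add it to $S$ and store $P_{y^+}=P_x-yy^++xy$. This path is good because $y$ is a one-vertex piece.

Suppose the search ends without an extension. We claim that every $y\in A'(x)$ with $x\in S$ lies in $S$ or is adjacent on $P$ to a vertex of $S$.

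Suppose not. Every edge deleted on the way from $P$ to $P_x$ has an end in $S$, so the edges of $P$ at $y$ survive in $P_x$. Since $y$ is either $u$ or an interior vertex of $P$, these are all the edges of $P_x$ at $y$. Then $y^+\in S$ is adjacent to $y$ on $P$, a contradiction.

Thus $|A'(S)|\le3|S|$, and (8) gives $|S|>r/300$.

Repeat the search from each $P_x$, now keeping $x$ fixed. Either we find an extension, or we find more than $\frac12(r/300)^2$ pairs that are the ends of a good path on $V(P)$. Since $T=o(r^2)$, one of these pairs is free. Maker claims it and obtains a cycle $C$ on $V(P)$.

If $C$ contains all the pieces, we are done. Otherwise let $O$ be the set of ends of the missing pieces. If some $v\in O$ has a vertex $y\in A'(v)$ on $C$, we use the edge $vy$. If not, then $A'(O)\subseteq O$, so $|O|>r/100$ by (8). Then $|O||S|>T$, and Maker claims a free edge $vy$ with $v\in O$ and $y\in S$.

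In both cases $y$ is an end of a piece on $C$. Delete an edge of $C$ at $y$ that is not in this piece, and append the piece of $v$ using $yv$. This gives a good path with more pieces. ∎

We now prove Proposition 8 for each goal. Note that every vertex of $W\setminus W_0$ is settled and not heavy, and hence anchored.

### 6.2 Hamilton cycles ($k=d=2$)

We first partition $W_0$ into paths. Join each starved $z$ to the two vertices of $\Lambda(z)$. Then process the fed, non-anchored vertices in the order in which they became heavy. Join each to one or two of its children outside $Z$, so that its degree becomes two.

When a vertex is processed, it has degree at most one. If it lies in $Z$, it has only its edge to a starved vertex. Otherwise it has at most the edge to its parent. Its children outside $Z$ still have degree zero, because they have a unique parent and have not yet been processed.

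We therefore obtain a partition of $W_0$ into paths in which every non-anchored vertex has degree two. The vertices of $R'$ are anchored, lie outside $Z$ and are not children, so they remain one-vertex paths.

By Lemma 7 with $X=\emptyset$, the set $W_0$ meets every cycle of $F_0$. So $F_0-W_0$ is a disjoint union of paths. All their vertices have degree two in $F_0$, so their ends lie in $W\setminus W_0$ and are anchored. Applying Lemma 9 to the two families of paths together gives a Hamilton cycle.

### 6.3 Perfect matchings ($k=d=1$)

Match each starved $z$ to the vertex of $\Lambda(z)$. Process the fed, non-anchored vertices in the same order as above. Match each one that is still unmatched to a child outside $Z$; as before, that child is still unmatched. Then add all edges of $F_0-W_0$.

Every uncovered vertex of $W_0$ is anchored. Every other uncovered vertex has its $F_0$-partner in $W_0$, so it too is anchored. The uncovered set contains $R'$ and has even size. Lemma 9, applied with one-vertex pieces, gives a cycle through this set. Alternate edges of the cycle complete the matching.

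### 6.4 Vertex connectivity ($d=\max\{k,2\}$)

Start with $X^*=\emptyset$. While some component of $G[R]-X^*$ has a vertex cut of size less than $k$, add such a cut to $X^*$. Each step increases the number of components.

As long as $|X^*|\le100k\le D/4$, every component $S$ satisfies $|A(v)\cap S|\ge D/4$ for all $v\in S$. Lemma 3 then gives $|S|>r/100$. So there are fewer than $100$ components, and the process stops after fewer than $100$ steps.

The final components are $k$-connected and have size greater than $r/100$. Maker orders them and joins each consecutive pair by $k$ disjoint free edges. This is possible because $(r/100-k)^2>T$, and it takes fewer than $100k$ moves. Now $R^*=R\setminus X^*$ spans a $k$-connected graph.

Let $X$ be a set of fewer than $k$ vertices. We check that every vertex of $G-X$ has a path in $G-X$ to the connected set $R^*\setminus X$.

- An anchored vertex has at least $D/4\ge k$ neighbours in $R^*$.
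- A fed vertex has $k+3$ children, at most one of them starved. So it has a child outside $X$ that is anchored or fed. Repeating this step reaches an anchored vertex, because the parent relation is acyclic.
- A starved vertex $z$ has a neighbour in $\Lambda(z)\setminus X$. This neighbour is settled and not starved, so it is anchored or fed.
- These cases cover $W$. By Lemma 7, every other vertex has a path in $F_0-X$ to $J_0\cup N\subseteq W$.

So $G$ is $k$-connected. This completes the proof of Proposition 8. ∎

## 7. Proof of Theorem 1(a)

Every step of the strategy is deterministic and takes polynomial time. By §5.3 and Proposition 8, it needs at most $dn/2+O(n/L)<dn$ of Maker's moves. It can therefore fail in only two ways:

1. Maker receives fewer than $dn$ of the first $T$ turns.
2. The potential $\Phi$ reaches $1$ during the main phase, within the first $T$ turns.

Let the true turn probability be $p'\ge p$, and put $q'=1-p'$. Since $p'T\ge16dn$, Chernoff's bound shows that the first event has probability at most $e^{-2dn}$. This is $o(\lambda/\ln n)$, because $\lambda\ge2^{-n}$.

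For the second event, let $\Phi_i$ be the potential after $i$ turns, frozen once it reaches $1$ or the main phase ends. Consider a position before it is frozen, and let $e$ be the edge Breaker would claim. By (7) and Lemma 4(1),
$$p\Phi^{\rm M}+q\Phi^{-e}\le p\Phi^{+e}+q\Phi^{-e}+p\tau\le\Phi+p\tau .$$
Since also $\Phi^{\rm M}\le\Phi$, the expected change in the potential is
$$p'\Phi^{\rm M}+q'\Phi^{-e}-\Phi=\frac{q'}q\big(p\Phi^{\rm M}+q\Phi^{-e}-\Phi\big)+\Big(1-\frac{q'}q\Big)(\Phi^{\rm M}-\Phi)\le p\tau .$$
By Markov's inequality and Lemma 4(2), the second event has probability at most
$$\mathbb E\,\Phi_T\le\Phi_0+pT\tau\le\pi+O\big(\lambda(\ln n)^{-1/3}\big).$$
Finally, (2) gives $\lambda\le(1+\lambda)\pi\le2(\ln n)^{1/12}\pi$. The total failure probability is therefore at most $\big(1+O((\ln n)^{-1/4})\big)\pi$. ∎
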